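\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Cantor}{\{0,1\}^\mathbb{N}}
\newcommand{\mlr}{\mathrm{MLR}}
\newcommand{\lay}{\mathrm{LAY}}
\newcommand{\ret}{\operatorname{ReturnTime}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\begin{document}

\title{Polynomial recurrence at Martin-L\"of random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polynomial multiple recurrence theorem for commuting transformations and polynomials of distinct degrees holds at every Martin-L\"of random point of an effectively closed set. The transformations need only be layerwise computable, and ergodicity is not assumed. The Furstenberg--S\'ark\"ozy theorem is a special case. For linearly dependent polynomials the statement fails, so for monomials it holds exactly if the degrees are distinct. We also show that finding a return time is Weihrauch reducible to finding a layer, and can be equivalent to it.
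\end{abstract}

\maketitle

\section{Introduction}
Which almost-everywhere theorems hold at every Martin-L\"of random point, and how hard is it to find their witnesses? \name{Pauly}, \name{Fouch\'e} and \name{Davie} \cite{pfd} answered the second question for several laws of probability, and found that hitting times of closed sets are not layerwise computable. That such hitting times exist for effectively closed sets of positive measure is due to \name{Ku\v{c}era} \cite{kucera} for the shift, and is shown in \cite{bdhms,fgmn} for computable ergodic maps. For the deeper recurrence theorems, already the first question is a challenge.

By a theorem of \name{Furstenberg} \cite{furstenberg} and \name{S\'ark\"ozy} \cite{sarkozy}, almost every point of a measurable set returns to it at a square time. \name{Bergelson} and \name{Leibman} \cite{bl} proved much more. If $T_1,\ldots,T_k$ are commuting invertible measure-preserving maps and $p_1,\ldots,p_k\in\Z[n]$ vanish at $0$, then almost every $z\in P$ satisfies
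\begin{equation}\label{eq:rec}
T_1^{p_1(n)}z\in P,\quad\ldots,\quad T_k^{p_k(n)}z\in P
\end{equation}
for infinitely many $n\geq1$. We call $(p_1,\ldots,p_k)$ \emph{recurrent at random points} if this conclusion holds for every Martin-L\"of random $z\in P$, whenever $P$ is effectively closed and the $T_i$ and their inverses are layerwise computable. Polynomials are \emph{jointly intersective} \cite{bll} if they have a common root modulo every positive integer.

\begin{thm}\label{thm:main}
Let $p_1,\ldots,p_k\in\Z[n]$ be non-constant.
\begin{enumerate}
\item If they are jointly intersective and have distinct degrees, they are recurrent at random points. If moreover their leading coefficients are positive, the $T_i$ need not be invertible.
\item If they are linearly dependent or not jointly intersective, they are not recurrent at random points.
\end{enumerate}
\end{thm}

\begin{cor}
For $d_1,\ldots,d_k\geq1$, the tuple $(n^{d_1},\ldots,n^{d_k})$ is recurrent at random points iff the $d_i$ are pairwise distinct.
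\end{cor}

The theorem leaves open the jointly intersective, linearly independent families in which a degree is repeated.

Quantitative recurrence bounds do not by themselves yield a Martin-L\"of test. At any one time, few surviving points of $P$ lack a short return. But if the complement of $P$ is enumerated backwards along long pieces of orbits, nearly every point lacks one at some time. We overcome this in two steps. Section \ref{sec:order} proves a polynomial Szemer\'edi theorem on finite tori in which the pattern has to respect an arbitrary order. Section \ref{sec:test} transfers it to the given system, using a computable substitute for the ergodic decomposition. Section \ref{sec:necessary} proves the easy part (2), and Section \ref{sec:return} treats Weihrauch degrees.

The closest earlier work is by \name{Downey}, \name{Nandakumar} and \name{Nies} \cite{dnn}. They proved \eqref{eq:rec} at Martin-L\"of random points for $p_1=\cdots=p_k=n$ and shift operators, and conjectured it for all commuting computable maps. Theorem \ref{thm:main} shows that this fails as stated and becomes true once the degrees are distinct. For general systems they noted that weak 2-randomness suffices, by an argument that applies to polynomials too. \name{Veltri} \cite{veltri} has recently given further sufficient conditions for non-ergodic recurrence in terms of genericity. To our knowledge, part (1) is new even for $k=1$ and $p_1=n^2$. Its one deep ingredient is an inequality of \name{Kosz}, \name{Mirek}, \name{Peluse}, \name{Wan} and \name{Wright} \cite{kmpww}.

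\section{Background}

\subsection{Randomness}
We use computable probability spaces $(X,\mu)$ as in \cite{hr1}, and \emph{random} always means Martin-L\"of random. Fix an optimal Martin-L\"of test $(U_c)_{c\in\N}$. A map on the random points is \emph{layerwise computable} if its value at $x$ can be computed from $x$ and any $c$ with $x\notin U_c$. Such a map has a computable image measure, and it sends random points to random points, increasing $c$ by at most a constant \cite{hr2}. For computable maps on Cantor space, each point that is random for the image measure has a random preimage \cite{bhs}.

\begin{defi}
A \emph{system} is a computable probability space with commuting, layerwise computable, measure-preserving maps $T_1,\ldots,T_k$. It is \emph{invertible} if they have layerwise computable inverses. We write $T^u=T_1^{u_1}\cdots T_k^{u_k}$.

A system is \emph{normal} if $X=\Cantor$, the $T_i$ are computable homeomorphisms, and there are computable maps $\zeta_1,\ldots,\zeta_k$ into the profinite integers $\widehat\Z$ with $\zeta_i(T^ux)=\zeta_i(x)+u_i$.
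\end{defi}

Thus in a normal system we can compute $\zeta_i(x)\bmod Q$ for every $Q\geq1$.

\begin{lem}\label{lem:normal}
For every system, effectively closed $P$ and random $z$, there are a normal system with maps $S_i$, an effectively closed $P'$ and a random $z'$ such that $T^uz\in P\Leftrightarrow S^uz'\in P'$. Here $u$ ranges over $\N^k$, or over $\Z^k$ in the invertible case.
\begin{proof}
Write the complement of $P$ as a computable union of sets $B_s$, each empty or a ball whose sphere is null \cite{hr1}. Random points avoid these spheres, so $x\mapsto(1_{B_s}(T^ux))_{u,s}$ is layerwise computable. Its image measure is computable and invariant under shifts of $u$. If necessary, extend that measure by stationarity to arrays indexed by $\Z^k\times\N$. Take the product with $\widehat\Z^k$ under Haar measure, on which $\Z^k$ acts by translation. Up to computable homeomorphism, this is a normal system. Let $z'$ be a random preimage of the array of $z$, and let $P'$ say that all entries with $u=0$ vanish.
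\end{proof}
\end{lem}

\subsection{Polynomial averages}
Until the end of Section \ref{sec:test} we fix non-constant, jointly intersective $p_1,\ldots,p_k$ of distinct degrees, the largest being $d$. We write $\Av$ for uniform averages and $\ee_i$ for the unit vectors. In a probability space with commuting invertible measure-preserving maps $T_i$, let $\E_{i,Q}$ be the conditional expectation onto the $T_i^Q$-invariant sets.

\name{Walsh} \cite{walsh} showed that $\Av_{n\leq N}\prod_j f_j\circ T^{v_j(n)}$ converges in $L^2$ for finitely many bounded $f_j$ and polynomials $v_j:\Z\to\Z^k$. We also use the following case of the multilinear Weyl inequality.

\begin{thm}[\cite{kmpww}]\label{thm:weyl}
For non-constant $p_1,\ldots,p_k\in\Z[n]$ of distinct degrees there is $c>0$ with the following property. Let $N,R\geq1$ and $f_1,\ldots,f_k\in\ell^1(\Z^k)$. Suppose that for some $j$, the Fourier transform of $f_j$ in the $j$-th variable vanishes within distance $RN^{-\deg p_j}$ of every rational with denominator at most $R$. Then
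\[\Big\|\Av_{n\leq N}\prod_i f_i(\,\cdot+p_i(n)\ee_i)\Big\|_{\ell^2}\leq c^{-1}(R^{-c}+N^{-c})\prod_i\|f_i\|_{\ell^{2k}}.\]
\end{thm}

It enters only through the next lemma. That periodic functions govern these averages is known for all linearly independent polynomials with zero constant term, by work of \name{Frantzikinakis} and \name{Kuca} \cite{fk}. We need a computable bound on the period.

\begin{lem}\label{lem:smooth}
From a rational $\tau>0$ and $W\geq1$ we can compute a multiple $\QQ(\tau,W)$ of $W$ such that
\[\lim_{N\to\infty}\Big\|\Av_{n\leq N}\prod_i f_i\circ T_i^{p_i(r+Wn)}-\Av_{n\bmod Q}\prod_i(\E_{i,Q}f_i)\circ T_i^{p_i(r+Wn)}\Big\|_2\leq\tau\]
for all multiples $Q$ of $\QQ(\tau,W)$, all $r\in\Z$, all commuting invertible probability-preserving $T_i$, and all measurable $f_i$ with $|f_i|\leq1$.
\begin{proof}
Suppose that $R!$ divides $Q$. First take $W=1$, $r=0$, and replace one $f_j$ by $h=f_j-\E_{j,Q}f_j$. Let $\psi$ be the trapezoidal function on $\mathbb R/\Z$ which is $1$ on $[-\eta,\eta]$ and $0$ outside $[-2\eta,2\eta]$. Its Fourier coefficients have $\ell^1$-norm at most $3$. The multiplier $1-\psi(Q\,\cdot)$ vanishes on the arcs in Theorem \ref{thm:weyl} once $N$ is large. Apply that theorem to large boxes in orbits and integrate (Calder\'on transference). With $h-\psi(T_j^Q)h$ in place $j$, the limiting norm of the average is then at most $8c^{-1}R^{-c}$. Since $\psi(T_j^Q)h\to\E_{j,Q}h=0$ in $L^2$ as $\eta\to0$, the same bound holds with $h$.

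For general $r$ and $W$, let $D=d+1$. Adjoin the polynomials $n^D$ and $n^{2D}+n$, acting by the two rotations of an extra factor $(\Z/W)^2$. As the two extra functions take the indicators of $r^D$ and $r^{2D}+r$. Over the point $(0,0)$ they contribute the factor $1[n\equiv r\bmod W]$. This gives the bound $8W^2c^{-1}R^{-c}$ along the progression, with $c$ the constant of the enlarged family.

Now replace the $f_j$ by $\E_{j,Q}f_j$ one at a time. The resulting terms are $Q$-periodic in $n$. So $\QQ(\tau,W)=R!$ works for any $R\geq W$ with $8kW^2c^{-1}R^{-c}\leq\tau$.
\end{proof}
\end{lem}

\section{Patterns that respect an order}\label{sec:order}
In this section finite groups carry the uniform probability measure, and $|B|$ denotes density. The idea of proving contractivity at large primes and then taking products is borrowed from \name{Krause}, \name{Mirek} and \name{Tao} \cite{kmt}.

\begin{lem}\label{lem:hyper}
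Let $a=d+2\leq b<\infty$. There is $C=C(d,b)$ with the following property. Let $g\in\Z[n]$ have degree at most $d$, and let its non-constant coefficients have greatest common divisor $1$. Then for all $q\geq1$ and $f:\Z/q\to[0,\infty)$, the function $Af(x)=\Av_nf(x+g(n))$ satisfies $\|Af\|_b\leq C\|f\|_a$.
\begin{proof}
By the Chinese remainder theorem, $A$ is a tensor product over the prime powers in $q$. As $a\leq b$, Minkowski's inequality bounds its norm by the product of the norms. So let $q$ be a power of a prime $\ell$. It suffices to bound the norm uniformly, and by $1$ for large $\ell$. All constants below depend only on $d$ and $b$.

Suppose that $\{n\in\Z_\ell:|g'(n)|_\ell\leq\theta\}$ has measure $\sigma>0$. It then contains $d$ points at mutual distance at least $\sigma/d$. Some coefficient of $g'$ has $\ell$-adic absolute value at least $1/d$, so Lagrange interpolation gives $1/d\leq\theta(d/\sigma)^d$. Hence $\sigma=O(\theta^{1/d})$. For $S\subseteq\Z/q$, a change of variables gives $\int1_S(g(n))|g'(n)|_\ell\,dn\leq d|S|$. Taking $\theta=|S|^{d/(d+1)}$, we see that $g(n)\in S$ with probability $O(|S|^{1/(d+1)})$. Since $a>d+1$, integrating over level sets yields $\|Af\|_\infty\leq C_1\|f\|_a$. This is the uniform bound.

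Next let $f=1+h\geq0$ with $\Av h=0$, and put $Z=\|h\|_2^2+\|h\|_a^a$. \name{Hua}'s estimate \cite{hua} states that $\Av_ne^{2\pi i u g(n)/\ell^j}=O(\ell^{-j/d})$ for $\ell\nmid u$. Thus $\|Ah\|_2\leq C_2\ell^{-1/d}\|h\|_2$. Together with $\|Ah\|_b^b\leq\|Ah\|_2^2\|Ah\|_\infty^{b-2}$ this gives
\[\|Af\|_b^b\leq1+C_3(\|Ah\|_2^2+\|Ah\|_b^b)\leq1+C_4\ell^{-2/d}(Z+Z^{b/a}).\]
On the other hand, $(1+y)^a\geq1+ay+c_1(y^2+|y|^a)$ for $y\geq-1$. Therefore $\|f\|_a^b\geq(1+c_1Z)^{b/a}\geq1+c_2(Z+Z^{b/a})$, with $c_1,c_2>0$. So $\|Af\|_b\leq\|f\|_a$ for large $\ell$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:order}
From a rational $\varepsilon\in(0,1)$ we can compute a rational $c_0(\varepsilon)\in(0,1)$ with the following property. Let $q\geq1$, let $B\subseteq(\Z/q)^k$ have $|B|\geq\varepsilon$, and let $t$ map $B$ into a linear order. Then a proportion of at least $c_0(\varepsilon)$ of the pairs $(x,n)\in(\Z/q)^k\times\Z/q$ satisfy
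\[x\in B,\qquad x+p_i(n)\ee_i\in B,\qquad t(x+p_i(n)\ee_i)\geq t(x)\qquad\text{for all }i.\]
\begin{proof}
Put $\beta=\varepsilon/(2k)$, $a=d+2$ and $b=4ka$, and take a rational $C$ as in Lemma \ref{lem:hyper}. Choose $L\in\N$ so large that $\eta=L^{-1/2}$ satisfies
\[L^k(1-\eta)^{L-1}<\varepsilon/4\qquad\text{and}\qquad(4C/\varepsilon)\eta^{1/(2a)}<\beta^k/(4k).\]
Put $\sigma=\varepsilon L^{-k}/4$ and $\tau=\beta^k\sigma/(8k+4)$.
\begin{enumerate}
\item \emph{Pruning.} We find $B'\subseteq B$ with $|B'|\geq\varepsilon/2$, and $W$ below a bound $W^*$ computable from $\varepsilon$, such that for all $i$:
\begin{enumerate}
\item $\|\E_{i,\QQ(\tau,W)}1_{B'}-\E_{i,W}1_{B'}\|_2\leq\tau$,
\item $|\{x\in B':\E_{i,W}1_{B'}(x)<\beta\}|\leq\tau$.
\end{enumerate}
Start with $B'=B$ and $W=1$. While (a) fails, replace $W$ by $\QQ(\tau,W)$. This raises $\sum_i\|\E_{i,W}1_{B'}\|_2^2$ by at least $\tau^2$, so it happens at most $k/\tau^2$ times in a row. If then (b) fails for $i$, delete from $B'$ all cosets of $\langle W\ee_i\rangle$ in which its density lies in $(0,\beta)$, and return to (a). There are at most $1/\tau$ rounds of deletion. The cosets only get finer, so those ever deleted in direction $i$ are pairwise disjoint. Hence the total loss is at most $k\beta=\varepsilon/2$.

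\item \emph{Rescaling.} Let $J$ be the absolute value of the product of the leading coefficients. Choose a common root $r$ of the $p_i$ modulo $JW^d$. Let $\lambda_i$ be the greatest common divisor of the non-constant coefficients of $p_i(r+Wn)$. Then $W\mid\lambda_i\mid JW^d$, so Lemma \ref{lem:hyper} applies to $p_i(r+Wn)/\lambda_i$. Put $\Gamma_i=\langle\lambda_i\ee_i\rangle$.

\item \emph{Early points.} For $x\in B'$, let $\rho_i(x)$ be the proportion of $y\in x+\Gamma_i$ with $y\in B'$ and $t(y)<t(x)$. Let $D=\{x\in B':\forall i\ \rho_i(x)\leq\eta\}$. We claim that $|D|\geq\sigma$.

Choose $x\in(\Z/q)^k$ and $h_{i,1},\ldots,h_{i,L}\in\Gamma_i$ uniformly and independently. Consider the grid of the $L^k$ points $x+\sum_ih_{i,l_i}$. With probability at least $\varepsilon/2$ it meets $B'$. In that case a $t$-minimal grid point in $B'$ has no strictly earlier point of $B'$ on its $k$ grid lines. Given one grid point $y$, the other points on these lines are independent and uniform in the cosets $y+\Gamma_i$. Thus
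\[\varepsilon/2\leq L^k\,\Av\Big[1_{B'}\prod_i(1-\rho_i)^{L-1}\Big]\leq L^k|D|+\varepsilon/4.\]

\item \emph{Many patterns start in $D$.} Write $y_i=x+p_i(r+Wn)\ee_i$. By Lemma \ref{lem:smooth} and (a), the function $x\mapsto\Av_n\prod_i1_{B'}(y_i)$ is within $(k+1)\tau$ of $\prod_i\E_{i,W}1_{B'}$ in $L^2$. By (b), the probability that $x\in D$ and all $y_i\in B'$ is therefore at least $\beta^k|D|-(2k+1)\tau\geq\frac34\beta^k|D|$.

\item \emph{Few of them violate the order.} Let $S_i$ consist of those $y\in B'$ for which at most a proportion $\eta$ of the $y'\in y+\Gamma_i$ satisfy $y'\in B'$ and $t(y')\leq t(y)$. It has density at most $\eta$ in each coset of $\Gamma_i$. If $x\in D$, $y_i\in B'$ and $t(y_i)<t(x)$, then $y_i\in S_i$. Apply Lemma \ref{lem:hyper} in each coset, and then H\"older's inequality. The probability that $x\in D$ and $y_i\in S_i$ is at most
\[C\eta^{1/a}|D|^{1-1/b}\leq C\eta^{1/a}\sigma^{-1/b}|D|\leq(4C/\varepsilon)\eta^{1/(2a)}|D|\leq\beta^k|D|/(4k).\]
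\end{enumerate}
So $(x,r+Wn)$ is as required with probability at least $\beta^k\sigma/2$. As $r+Wn$ is uniform on a subset of $\Z/q$ of density at least $1/W$, we can take $c_0(\varepsilon)=\beta^k\sigma/(2W^*)$.
\end{proof}
\end{thm}

\section{The Martin-L\"of test}\label{sec:test}
Fix a normal system and an effectively closed set $P=\bigcap_sP_s$, where $X=P_0\supseteq P_1\supseteq\cdots$ is a computable sequence of clopen sets. Let $t(x)=\sup\{s:x\in P_s\}\in\N\cup\{\infty\}$ and $P_\infty=P$. We abbreviate $x_i(n)=T_i^{p_i(n)}x$.

\begin{thm}\label{thm:test}
From a rational $\varepsilon\in(0,1)$ we can compute an effectively open set of measure at most $5\varepsilon$ which contains every $x\in P$ for which no $n\geq1$ has $x_1(n),\ldots,x_k(n)\in P$.
\end{thm}

The limits of ergodic averages need not be computable, because distant parts of an orbit may have unforeseen statistics. We therefore let a point look for returns only in those parts of its orbit whose statistics resemble what it sees nearby. This produces computable limits, and Lemma \ref{lem:smooth} shows that the restriction does not distort the count of patterns.

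\subsection{Cells}
Let $a_0=1$ and $a_j=2a_{j-1}(4^j+1)^{2^j}$. Once $\delta_j$ is defined, let $K_j=\lceil ka_{j-1}/\delta_j\rceil$ and $b_j=\delta_j/(3ka_jK_j^k)$. We set, in this order,
\begin{gather*}
c=\frac\varepsilon4\Big(\frac{\varepsilon}{2k}\Big)^kc_0(\varepsilon/4),\qquad\delta=\delta_1=\frac{c\varepsilon}{13k},\qquad Q_0=\QQ(\delta_1K_1^{-k},1),\\
m=\lceil Q_0/\delta\rceil,\qquad\delta_j=2^{-j}(m+1)^{-k}\delta\quad(j\geq2).
\end{gather*}
For $j\geq1$, the number $Q_j$ will be a common multiple of
\begin{equation}\label{eq:Q}
Q_{j-1},\qquad\QQ\big(\delta_{j+1}(a_jK_{j+1})^{-k},1\big),\qquad\QQ\big(\tfrac13\delta_j(b_j/a_j)^k,1\big).
\end{equation}
For $Q_1$ take the least one. The later $Q_j$ are computed one at a time in Lemma \ref{lem:weights}. Objects of level $j$ will depend only on $Q_0,\ldots,Q_j$.

The \emph{$(i,j)$-block} of $x$ consists of the $Q_j$ points $T_i^ux$ with $0\leq(\zeta_i(x)\bmod Q_j)+u<Q_j$. The \emph{$j$-box} of $x$ is defined in the same way using all $k$ directions. We identify it with $(\Z/Q_j)^k$ through the $\zeta_i$.

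We define cells and labels by recursion, starting with constant labels $Y_0^i$. For $j\geq1$, the \emph{$(i,j)$-cell} of $x$ consists of the points $y$ in its $(i,j)$-block with $Y^i_{j-1}(y)=Y^i_{j-1}(x)$. It is \emph{large} if it has at least $Q_j/K_j$ points. The \emph{label} $Y_j^i(x)$ records
\begin{itemize}
\item the previous label $Y^i_{j-1}(x)$,
\item whether the cell is large,
\item for each cylinder of length $j$, the proportion of the cell lying in it, rounded down to a multiple of $4^{-j}$.
\end{itemize}
So $Y^i_j$ is computable and locally constant. It takes at most $a_j$ values, however large $Q_j$ is. Each $(i,j+1)$-cell is a union of $(i,j)$-cells, and each label in direction $i$ is constant on all cells in direction $i$.

Let $G_j$ be the clopen set of points whose $k$ cells of level $j$ are all large. A block contains at most $a_{j-1}$ cells, so $\mu(X\setminus G_j)\leq\delta_j$. Put $H_s=\bigcap_{j\leq s}G_j$ and $H=\bigcap_jG_j$. Then $\mu(X\setminus H)\leq2\delta$.

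Let $\mathcal C^i_e$ be the $\sigma$-algebra of Borel unions of $(i,e)$-cells, and let $\mathcal C^i_\infty=\bigcap_e\mathcal C^i_e$. Write $\Pi^i_e$ for the conditional expectation onto $\mathcal C^i_e$. For finite $e$ it is the average over the cell, by invariance of $\mu$. By reverse martingale convergence, $\Pi^i_e\to\Pi^i_\infty$ strongly. We use versions that are constant on cells, and ignore an invariant null set.

\begin{lem}\label{lem:uniform}
For continuous $f$, the functions $\Pi^i_ef$ converge uniformly, at a rate computable from $f$.
\begin{proof}
Let $|f|\leq1$ depend on the first $j$ bits, and let $e>j$. The $(i,j)$-cells within one $(i,e)$-cell have the same label $Y^i_j$. Hence $|\Pi^i_ef-\Pi^i_jf|\leq2^j4^{-j}$ everywhere. The general case follows by uniform approximation.
\end{proof}
\end{lem}

\subsection{Model averages}
For $1\leq e\leq\infty$ and finite $j$ with $0\leq j\leq e$, put
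\begin{align*}
\Phi^e_{i,j}f(x,u)&=Q_j\,\Pi^i_e\big(f\cdot1[\zeta_i\equiv u\bmod Q_j]\big)(x),\\
M^e_j(f_1,\ldots,f_k)(x)&=\Av_{n\bmod Q_j}\prod_i\Phi^e_{i,j}f_i\big(x,\zeta_i(x)+p_i(n)\big).
\end{align*}
So $M^e_j$ counts tuples in the cells of $x$ that look like a polynomial pattern modulo $Q_j$. It is multilinear and positive. We write $M_j=M^\infty_j$. For any such operator $M$ and a set $V$, let $M(V)=M(1_V,\ldots,1_V)$. Let $M[i,V]$ have $1_V$ in place $i$ and $1$ elsewhere.

We shall use two simple facts. Cells of level $1$ are whole blocks, so $\Phi^\infty_{i,0}1=\Phi^\infty_{i,1}1=1$. Moreover, $M_j$ is \emph{local}: on a set $S\in\mathcal C^i_\infty$, its value is unchanged if $f_i$ is replaced by $1_Sf_i$.

\begin{lem}\label{lem:relative}
Let $1\leq j\leq e\leq\infty$ and $|f_1|,\ldots,|f_k|\leq1$. Then $|M^e_j(f)|\leq K_j^k$ on $G_j$, and
\[\int_{G_j}|M^e_j(f)-M^e_{j-1}(f)|\,d\mu\leq\delta_j.\]
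\begin{proof}
An $(i,j)$-cell has at most one point in each residue class of $\zeta_i$ modulo $Q_j$. The union of the large $(i,j)$-cells belongs to $\mathcal C^i_e$, and $\Pi^i_e=\Pi^i_e\Pi^i_j$. Thus $|\Phi^e_{i,j}f_i|\leq K_j$ on that union, which gives the first claim.

Fix a $j$-box. For a value $\alpha$ of $Y^i_{j-1}$ and $x$ in the box, let $F_{i,\alpha}(x)=\Phi^e_{i,j}f_i(x',\zeta_i(x))$. Here $x'$ is any point of the $(i,j)$-block of $x$ with $Y^i_{j-1}(x')=\alpha$. These points form one cell, so the choice does not matter. If the cell is absent or not large, let $F_{i,\alpha}(x)=0$. Then $|F_{i,\alpha}|\leq K_j$.

Regard the box as the torus $(\Z/Q_j)^k$ with its $k$ rotations. Applying $\E_{i,Q_{j-1}}$ to $F_{i,\alpha}$ replaces $\Phi^e_{i,j}$ by $\Phi^e_{i,j-1}$. So at a point $x\in G_j$ with labels $Y^i_{j-1}(x)=\alpha_i$, the values $M^e_j(f)(x)$ and $M^e_{j-1}(f)(x)$ are the two averages of Lemma \ref{lem:smooth} for the functions $F_{i,\alpha_i}$, with $W=1$ and $Q=Q_{j-1}$. By the choice of $Q_{j-1}$, these two averages differ by at most $\delta_ja_{j-1}^{-k}$ in mean over the box. Sum over the tuples $(\alpha_i)$ and integrate over the boxes.
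\end{proof}
\end{lem}

Most points have many model patterns for as long as they remain in $P_s$. We show this first for $M_1$.

\begin{lem}\label{lem:w}
The function $w(x)=M_1(P_{t(x)})(x)$ satisfies $\mu\{w<c\}\leq\varepsilon$.
\begin{proof}
Let $\psi_i(y)=\Phi^\infty_{i,1}1_{P_{t(y)}}(y,\zeta_i(y))$. This is the conditional probability of $t\geq t(y)$, given $\mathcal C^i_\infty$ and $\zeta_i\bmod Q_1$. Hence $\mu\{\psi_i<\beta\}\leq\beta$, where $\beta=\varepsilon/(2k)$. If the claim fails, then $B=\{w<c\}\cap\bigcap_i\{\psi_i\geq\beta\}$ has measure at least $\varepsilon/2$. The $1$-boxes in which $B$ has density at least $\varepsilon/4$ then have total measure at least $\varepsilon/4$.

Apply Theorem \ref{thm:order} in each of these boxes. For a pair $(x,n)$ that it provides, the point $y=x+p_i(n)\ee_i$ of the box lies in the $(i,1)$-cell of $x$, and $t(y)\geq t(x)$. So the $i$-th factor in the $n$-th term of $w(x)$ is at least $\psi_i(y)\geq\beta$. We obtain $\int_Bw\,d\mu\geq\frac\varepsilon4c_0(\varepsilon/4)\beta^k=c$, although $w<c$ on $B$.
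\end{proof}
\end{lem}

To handle all times at once we use quantiles. For $s\in\N\cup\{\infty\}$ let
\[l_i(x,s)=\big\lfloor m\,\Pi^i_\infty1[t<s](x)\big\rfloor\in\{0,\ldots,m\},\]
and let $l_i(x,\infty+1)=m$. These counters are non-decreasing in $s$ and constant on cells in direction $i$. Put
\[V_{i,l}=\{y:l_i(y,t(y))=l_i(y,t(y)+1)=l\},\qquad V_i^s=\{y:y\in V_{i,l_i(y,s)}\}.\]

\begin{lem}\label{lem:quantile}
There are $v,\Delta\geq0$ with $\int v\,d\mu\leq3k\delta$ and $\int\Delta\,d\mu\leq\delta$ such that for all finite $s\geq1$,
\[\sum_iM_s[i,V_i^s]\leq v\quad\text{and}\quad M_s(P_s)\geq w-v-\Delta\qquad\text{on }P_s\cap H_s.\]
\begin{proof}
The jumps of the conditional distribution function of $t$ that contribute to $V_{i,l}$ lie within $[l/m,(l+1)/m)$. Thus $\Pi^i_\infty1_{V_{i,l}}\leq1/m$, and $M_0[i,V_{i,l}]\leq Q_0/m\leq\delta$. Let $v=\sum_iv_i$, where
\[v_i=\delta+\sum_{j\geq1}1_{G_j}\max_l\big|M_j[i,V_{i,l}]-M_{j-1}[i,V_{i,l}]\big|.\]
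For reals $r_l$ we have $\max_l|r_l|\leq\Av_\pm|\sum_l\pm r_l|$, the average being over all choices of signs. As $|\sum_l\pm1_{V_{i,l}}|\leq1$, Lemma \ref{lem:relative} gives $\int v_i\,d\mu\leq\delta+\sum_j\delta_j\leq3\delta$. On $H_s$ we have $M_j[i,V_{i,l}]\leq v_i$ for all $j\leq s$ and all $l$. The first inequality follows by locality.

Let $R_{i,l}=\{y:l_i(y,t(y)+1)>l\}$. On the set $\{l_i(\cdot,s)=l\}\in\mathcal C^i_\infty$ we have
\[R_{i,l}\subseteq P_s\subseteq R_{i,l}\cup V_{i,l}.\]
For $\mathbf l\in\{0,\ldots,m\}^k$ let $f_{\mathbf l}=(1_{R_{1,\mathbf l_1}},\ldots,1_{R_{k,\mathbf l_k}})$, and put
\[\Delta=\sum_{\mathbf l}\sum_{j\geq2}1_{G_j}|M_j(f_{\mathbf l})-M_{j-1}(f_{\mathbf l})|.\]
By Lemma \ref{lem:relative}, $\int\Delta\,d\mu\leq\delta$. At $x\in P_s\cap H_s$ take $\mathbf l_i=l_i(x,s)$. Locality and positivity give
\[M_s(P_s)\geq M_s(f_{\mathbf l})\geq M_1(f_{\mathbf l})-\Delta\geq M_1(P_s)-v-\Delta\geq w-v-\Delta.\qedhere\]
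\end{proof}
\end{lem}

\subsection{Weighted patterns}
We now choose the block lengths so that model averages can be imitated by averages over true patterns. Let $\mathcal A_e$ be the finite algebra generated by $H_e$ and the cylinders of length $e$. For a multilinear form $\Lambda(f_0,\ldots,f_k)$, let $\|\Lambda\|_e$ be the supremum of $|\Lambda|$ over those tuples with $|f_i|\leq1$ in which all entries but at most one are indicators of sets in $\mathcal A_e$. For the forms below, fixing all entries but one leaves integration against a function, which we call a \emph{dual}. Thus $\|\Lambda\|_e$ is the largest $L^1$-norm of finitely many duals.

\begin{lem}\label{lem:weights}
Given $Q_0,\ldots,Q_e$ with $e\geq1$, we can compute $Q_{e+1}$ subject to \eqref{eq:Q}, a number $N_e$, and a locally constant $\kappa_e:X\times\{1,\ldots,N_e\}\to\mathbb Q_{\geq0}$ such that:
\begin{enumerate}
\item If $\kappa_e(x,n)>0$, then each $x_i(n)$ lies in the $(i,e+1)$-cell of $x$.
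\item With $L_e(f)(x)=\sum_n\kappa_e(x,n)\prod_if_i(x_i(n))$ we have
\[\Big\|\int_{G_e}f_0\,\big(L_e(f)-M^{e+1}_e(f)\big)\,d\mu\Big\|_e<\delta_e.\]
\end{enumerate}
\begin{proof}
For a given candidate, (1) is decidable. Condition (2) is semidecidable, since the duals are locally constant rational functions and $\mu$ is computable. So it suffices to show that a solution exists.

Let $\beta_i(x)=(\E_{i,1}1[Y^i_e=\alpha])(x)$, evaluated at $\alpha=Y^i_e(x)$. Then $\mu\{\beta_i<b\}\leq a_eb$ for every $b>0$. Write $f_{i,\alpha}=f_i1[Y^i_e=\alpha]$. For a tuple $\boldsymbol\alpha$ of labels, let $\chi_{\boldsymbol\alpha}$ be the indicator of $\bigcap_i\{Y^i_e=\alpha_i\}$.

As the candidate $Q_{e+1}$ tends to infinity, averaging over blocks tends strongly to $\E_{i,1}$. Indeed, this is clear for invariant functions and for bounded coboundaries. An average over a cell is a quotient of two averages over its block. So $\Pi^i_{e+1}$ converges strongly too, and $M^{e+1}_e(f)$ tends to
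\[M^*(f)=\frac1{\beta_1\cdots\beta_k}\sum_{\boldsymbol\alpha}\chi_{\boldsymbol\alpha}\,\Av_{n\bmod Q_e}\prod_i(\E_{i,Q_e}f_{i,\alpha_i})\circ T_i^{p_i(n)}.\]
The duals of $\int_{G_e}f_0M^{e+1}_e(f)\,d\mu$ are obtained from fixed bounded functions by finitely many sums, products and applications of the self-adjoint operators $\Pi^i_{e+1}$. Hence this form converges in $\|\cdot\|_e$ to $\Lambda^*=\int_{G_e}f_0M^*(f)\,d\mu$. By Lemma \ref{lem:relative}, $|M^*(f)|\leq K_e^k$ on $G_e$.

Let $\omega=1/(\beta_1\cdots\beta_k)$ where all $\beta_i\geq b_e$, and let $\omega=0$ elsewhere. Put
\[\Lambda^N=\int_{G_e}f_0\,\omega\sum_{\boldsymbol\alpha}\chi_{\boldsymbol\alpha}\,\Av_{n\leq N}\prod_if_{i,\alpha_i}\circ T_i^{p_i(n)}\,d\mu.\]
For fixed $f_0,\ldots,f_k$ bounded by $1$, Lemma \ref{lem:smooth} and \eqref{eq:Q} give
\[\lim_N|\Lambda^N-\Lambda^*|\leq(a_e/b_e)^k\cdot\tfrac13\delta_e(b_e/a_e)^k+ka_eb_eK_e^k=\tfrac23\delta_e.\]
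The duals of $\Lambda^N$ are finite sums of polynomial multiple averages, so they converge in $L^1$ by Walsh's theorem. We can therefore fix $N_e=N$ with $\|\Lambda^N-\Lambda^*\|_e<\delta_e$.

Approximate $\omega$ closely in $L^1$ by a locally constant rational $\omega'\geq0$. Let $\kappa_e(x,n)=\omega'(x)/N$ if each $x_i(n)$ lies in the $(i,e+1)$-cell of $x$, and let it be $0$ otherwise. Compared with $\Lambda^N$, this discards only terms in which some $x_i(n)$ leaves the block of $x$. The measure of the affected points $x$ tends to $0$ as $Q_{e+1}\to\infty$. So (2) holds for large $Q_{e+1}$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:choose}
Given $s\geq1$ and a clopen set $C$, we can compute $e>s$ such that for all $i$ and all measurable $V$,
\begin{align*}
\int_{C\cap H_e}|L_e(P_s)-M_s(P_s)|\,d\mu&\leq3\cdot2^{-s}\delta,\\
\int_{C\cap H_e}L_e[i,V]\,d\mu&\leq\int_CM_s[i,V]\,d\mu+3\cdot2^{-s}\delta.
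\end{align*}
\begin{proof}
Consider $M^{e+1}_s(P_s)$ and the $k$ duals representing $V\mapsto\int_CM^{e+1}_s[i,V]\,d\mu$. Each is a fixed finite expression in clopen indicators, sums, products and the operators $\Pi^1_{e+1},\ldots,\Pi^k_{e+1}$. By Lemma \ref{lem:uniform}, they converge uniformly and at a computable rate to their counterparts for $M_s$. Choose $e>s$ such that they are within $2^{-s}\delta$ of their limits and $C,P_s\in\mathcal A_e$.

On $C\cap H_e$, replacing $L_e$ by $M^{e+1}_e$ costs at most $\delta_e\leq2^{-s}\delta$, by Lemma \ref{lem:weights}. Replacing that by $M^{e+1}_s$ costs at most $\sum_{j>s}\delta_j\leq2^{-s}\delta$, by Lemma \ref{lem:relative}. In the second inequality we now enlarge the domain to $C$. Replacing $M^{e+1}_s$ by $M_s$ costs at most another $2^{-s}\delta$.
\end{proof}
\end{lem}

\subsection{Trials}
We repeatedly offer each point a finite range of return times. When all of these have been refuted, it receives a new range. The test covers the points for which this happens $2km$ times.

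\begin{proof}[Proof of Theorem \ref{thm:test}]
We compute clopen sets $C_{r,s}\subseteq P_s\cap H_s$ for $r,s\geq1$. They consist of the points that begin trial $r$ at time $s$, and are disjoint for fixed $r$. Let $C_{1,1}=P_1\cap H_1$, and let $C_{1,s}=\emptyset$ for $s>1$. Let $e(r,s)$ be given by Lemma \ref{lem:choose} for $s$ and $C_{r,s}$. For $x\in C_{r,s}$, let $s'>s$ be least such that no $n\in\{1,\ldots,N_{e(r,s)}\}$ has all $x_i(n)\in P_{s'}$. If $s'$ exists and $x\in P_{s'}\cap H_{s'}$, we say that $x$ \emph{fails} trial $r$, and we put $x$ into $C_{r+1,s'}$.

The required open set is
\[O=(X\setminus H)\cup\bigcup_sC_{2km+1,s}.\]
A point of $P\cap H$ without a return fails every trial, so it lies in $O$. It remains to bound $\mu(O)$.

Call a failure \emph{quiet} if $l_i(x,s)=l_i(x,s')$ for all $i$. Let $F_r$ be the set of points of $H$ that fail trial $r$ quietly. The counters of a point change at most $km$ times in total. So a point of $O\cap H$ lies in at least $km$ of the sets $F_1,\ldots,F_{2km}$, and
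\begin{equation}\label{eq:count}
\mu(O)\leq2\delta+2\max_{r\leq 2km}\mu(F_r).
\end{equation}

Fix $r$ and $s$, and write $C=C_{r,s}$ and $e=e(r,s)$. Let $x\in F_r\cap C$, and suppose that $\kappa_e(x,n)>0$ and all $x_i(n)\in P_s$. Since $x$ fails, some $y=x_i(n)$ has $s\leq t(y)<s'$. This $y$ shares a cell in direction $i$ with $x$, so $l_i(y,\cdot)=l_i(x,\cdot)$. As the failure is quiet, $y\in V^s_i$. Hence
\[L_e(P_s)\leq\sum_iL_e[i,V_i^s]\qquad\text{on }F_r\cap C.\]
We integrate this and apply Lemmas \ref{lem:choose} and \ref{lem:quantile}:
\[\int_{F_r\cap C}(w-v-\Delta)\,d\mu\leq\int_{F_r\cap C}M_s(P_s)\,d\mu\leq\int_Cv\,d\mu+3(k+1)2^{-s}\delta.\]
Summing over $s$ yields
\[\int_{F_r}w\,d\mu\leq6k\delta+\delta+3(k+1)\delta\leq13k\delta=c\varepsilon.\]
By Lemma \ref{lem:w}, $\mu(F_r)\leq2\varepsilon$. Now \eqref{eq:count} gives $\mu(O)\leq5\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
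By Lemma \ref{lem:normal} we may assume that the system is normal. For any $n_0$, the polynomials $p_i(n+n_0)$ are jointly intersective and have distinct degrees. Theorem \ref{thm:test} for them provides a Martin-L\"of test that covers all points of $P$ without a return time $n>n_0$. So a random $z\in P$ has arbitrarily large return times. If the leading coefficients are positive, the large ones involve only positive powers of the $T_i$.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}
Let $\Omega\in(0,1)$ be a left-c.e.\ random real.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If there is no common root modulo $W$, take the $k$ rotations of $(\Z/W)^k$ and $P=\{0\}$.

Now suppose that $\sum_ic_ip_i=0$ with integers $c_i$ that are not all zero. On $\mathbb R/\Z$, let $T_i$ be the rotation by $\sqrt2$ if $c_i\geq0$, and by $-\sqrt2$ otherwise. Choose a rational $b\in(\Omega,1)$ with $(b-\Omega)\sum_i|c_i|<1$. The set $P=[\Omega,b]$ is effectively closed. If $z=\Omega$ satisfies \eqref{eq:rec}, write $T_i^{p_i(n)}z=\Omega+u_i$ with $0\leq u_i\leq b-\Omega$. Then $\sum_i|c_i|u_i$ is an integer in $[0,1)$, so it is $0$. Whenever $c_i\neq0$ we get $u_i=0$, and thus $p_i(n)=0$. This leaves only finitely many $n$.
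\end{proof}

For $p_1=p_2=n$ no $n\geq1$ remains, which refutes the conjecture in \cite{dnn}. This should be compared with a result of \name{Westrick} reported there: a random point is multiply recurrent for at least one of two opposite computable irrational rotations.

\section{Return time}\label{sec:return}
We now work on $\Cantor$ with the uniform measure, and write $\mlr$ for its random points. Informally, $f\leqW g$ means that $f$ can be computed with a single call to $g$. The problem $\lay$ asks, given $z\in\mlr$, for some $c$ with $z\notin U_c$. It is shown in \cite{pfd} that
\[\lay\equivW\mathrm C_\N\times d_\mlr\equivW\operatorname{Bound}\times d_\mlr.\]
Here $\mathrm C_\N$ selects an element of a non-empty set of numbers from an enumeration of its complement, $\operatorname{Bound}$ finds an upper bound for an enumerated finite set, and $d_\mlr$ merely demands a random input.

Let the $p_i$ be as in Theorem \ref{thm:main}(1), with positive values for $n\geq1$. For a fixed system and an effectively closed $P$, let $\ret:\mlr\cap P\rightrightarrows\N$ ask for some $n\geq1$ satisfying \eqref{eq:rec}.

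\begin{prop}
We always have $\ret\leqW\lay$. For a suitable system and set, $\ret\equivW\lay$. For another, $\ret$ is not layerwise computable.
\begin{proof}
In both examples $T_2,\ldots,T_k$ are the identity.
\begin{enumerate}
\item $\ret\leqW\lay$.

Consider the pairs $(c,n)$ with $n\geq1$ and $z\notin U_c$ for which the computation with advice $c$ never finds any $T_i^{p_i(n)}z$ outside $P$. From $z$ we can enumerate the complement of this set. The set is non-empty by Theorem \ref{thm:main}, so $\mathrm C_\N$ applies.

\item $\operatorname{Bound}\times d_\mlr\leqW\ret$ for a suitable system.

Let $T_1$ add $1$ with carry to the right. Let $I_j=[j^2,j^2+j)$. Let $P$ consist of those $z$ for which no $j\geq2$ has $z|_{I_j}=z|_{[0,j)}$ as words. Given a random $x$ and an enumerated finite set, we write $z$ by copying $x$, with the following exceptions. Call $n\geq1$ \emph{waiting} if some number $\geq n$ has been enumerated and $n$ has not been treated. On reaching $I_j$, take the least waiting $n$, if there is one. If $p_1(n)$ can be added to $z|_{[0,j)}$ without overflow, treat $n$ by writing the sum into $I_j$. This ensures $T_1^{p_1(n)}z\notin P$. If no $n$ is treated and $x|_{I_j}=z|_{[0,j)}$, flip one bit in $I_j$. Thus $z\in P$.

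There are finitely many treatments. After the last one, $z$ arises from $x$ by a fixed algorithm that makes a flip in $I_j$ with probability $2^{-j}$. As $x$ is random, there are finitely many flips, so $z$ is random. In particular $z$ has infinitely many zeros, and every waiting $n$ is eventually treated. Any return time of $z$ is therefore a bound for the finite set.

\item $\ret$ need not be layerwise computable.

Read sequences as binary expansions. Let $\theta_e=2^{-s}$ if the $e$-th machine halts at step $s\geq1$, and let $\theta_e=0$ if it does not halt. Put $T_1(0^e1x)=0^e1(x-\theta_e\bmod1)$ and
\[P=\{0^\N\}\cup\{0^e1x:e\in\N,\ \Omega/2\leq x\leq1/2\}.\]
If machine $e$ halts at step $s$, each return time $n$ of $z_e=0^e1(\Omega/2)$ has $p_1(n)\geq2^{s-1}$. The sets $\bigcup_e\{x:0^e1x\in U_{c+2e+2}\}$ form a Martin-L\"of test. So for some $c$ we have $z_e\in P\setminus U_{c+2e+2}$ for all $e$. These sets are effectively compact, uniformly in $e$. From a layerwise algorithm for $\ret$ we could thus compute a bound on its output at $z_e$, and decide the halting problem.\qedhere
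\end{enumerate}
\end{proof}
\end{prop}

\end{document}
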